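\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\st}{\mathsf{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\newcounter{prop}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[prop]{Proposition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Eigenvalues of the Boltzmann operator]{Distribution of eigenvalues of the linear Boltzmann operator in a bounded body and completeness of decay modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
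The eigenvalues of the one-speed transport operator with isotropic scattering in a bounded three-dimensional body are counted. Their number in a disc of radius $r$ is $O(r^4)$. The non-real eigenvalues attain this order for every centrally symmetric medium, and for an arbitrary medium when the coupling constant avoids a set of zero capacity. In the symmetric case the real eigenvalues obey a Weyl law of order $r^3$, whose coefficient is given by a pluripotential equilibrium measure. For spherically symmetric media the root vectors are complete in the range of the evolution semigroup at large time.
\end{abstract}

\maketitle

\section{Introduction}

Consider particles of unit speed that scatter isotropically in a bounded convex body $G\subset\R^3$ surrounded by vacuum. Once the constant total cross-section is removed by an exponential factor, their density solves the linear Boltzmann equation
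\begin{equation}\label{tr}
\frac{\partial}{\partial t}u_t(x,\omega)=-\omega\cdot\nabla_xu_t(x,\omega)+c(x)\int_{S^2}u_t(x,\omega')\,d\omega',\qquad x\in G,\ \omega\in S^2,
\end{equation}
with zero incoming flux. The coefficient $c\in L^\infty(G)$ is nonnegative and not identically zero. Write $u_t=e^{tA}u_0$ in $L^2(G\times S^2)$. J\"orgens \cite{J} showed that the spectrum of $A$ consists of isolated eigenvalues $\lambda_j$ with finite rank Riesz projections $P_j$, and that for every $a>0$
\begin{equation}\label{Jor}
u_t=\sum_{\Re\lambda_j\ge-a}e^{tA}P_ju_0+O(e^{-at}),\qquad t\to+\infty .
\end{equation}

For a slab the analogous expansion of Lehner and Wing \cite{LW} stops after finitely many terms. Its remainder comes from the essential spectrum, and was analyzed through the characteristic function by Kuperin, Naboko and Romanov \cite{KNR} and by Romanov \cite{Rom}. For a bounded body the inverse characteristic function continues meromorphically to the whole plane, and its poles are, up to a rotation, the $\lambda_j$. The problem of the remainder then turns into three questions. How many eigenvalues are there? Which of them are real? Does the expansion (\ref{Jor}) determine the solution?

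Van Norton \cite{VN} found infinitely many real eigenvalues for a homogeneous ball, and Ukai \cite{U} extended this to homogeneous bodies of general shape. Non-real eigenvalues were shown to exist for special spherically symmetric configurations \cite{Mo,TT}. We know of no earlier result giving the order of growth of the spectrum, even for a ball, or the existence of non-real eigenvalues for a general body.

Let $N(r)$ be the number of eigenvalues with $|\lambda|\le r$, counted with algebraic multiplicity, and let $N_\R(r)$ be the number of real ones among them. Call $c$ \emph{even} if $c(-x)=c(x)$ for a suitable choice of the origin. Homogeneous balls, boxes, ellipsoids and finite circular cylinders are examples. The first result is the following; Theorem \ref{T1} adds information on the location of the eigenvalues.

\medskip

\textbf{Theorem.} {\it For every $c$ we have $N(r)=O(r^4)$, and $A$ has infinitely many real and infinitely many non-real eigenvalues. If $c$ is even, then for large $r$
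\begin{equation}\label{main}
C^{-1}r^4\le N(r)-N_\R(r)\le Cr^4 .
\end{equation}
If $c$ is arbitrary, then (\ref{main}) holds for the coefficient $\varkappa c$ for all $\varkappa>0$ outside a set of zero logarithmic capacity.}

\medskip

The exceptional set has, in particular, Hausdorff dimension zero. The exponent $4$ exceeds the dimension of the body. By contrast, a Schr\"odinger operator in $\R^3$ with a bounded compactly supported potential has $O(r^3)$ resonances \cite{Zw}.

The second result (Theorem \ref{T2}) is an asymptotic formula for the real eigenvalues. Call a bounded open set $\Omega$ \emph{regular} if it is a union of convex sets whose volumes are bounded away from zero. Every bounded Lipschitz domain is regular. Let $\fm_M$ be the pluripotential equilibrium measure of the compact set
\[
\Omega_M=\overline\Omega\cup\{iy:\ y\in\R^3,\ |y|\le M\}\subset\C^3 .
\]

\textbf{Theorem.} {\it Let $c$ be even, positive a.e. on a regular set $\Omega$ and zero outside it. Then
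\begin{equation}\label{weyl}
N_\R(r)=\gamma(\Omega)\,r^3+o(r^3),\qquad \gamma(\Omega)=\frac1{12}\lim_{M\to\infty}M^3\,\fm_M(\overline\Omega),
\end{equation}
where the limit exists and is finite and positive.}

\medskip

Thus the real eigenvalues form a vanishing fraction of the spectrum. Their density depends on $\Omega$ but not on the values of $c$, and it is not proportional to the volume (Remark \ref{rem}). The third result (Theorem \ref{T3}) answers the last question for spherical symmetry.

\medskip

\textbf{Theorem.} {\it Let $c$ depend on $|x|$ only, and let $G\subset\{|x|<R\}$. If all the terms $P_ju_0$ in (\ref{Jor}) vanish, then $u_t=0$ for $t\ge9R$. For such $t$ the closed span of the root vectors of $A$ is the closure of the range of $e^{tA}$.}

\medskip

The proofs start from the reflection formula (\ref{refl}) for the bordered resolvent $Q(\lambda)$. Up to a bounded term, it expresses $Q(-\tau)$ through the Laplace transform restricted to the \emph{solid} ball of radius $\tau$. This transform has about $\tau^3$ exponentially large singular values, so the logarithm of the perturbation determinant has size $\tau^4$. The main obstacle is that eigenvalues of $Q(-\tau)$ very close to $1$ could cancel this growth. For (\ref{weyl}) we compare Laplace transforms with polynomials on $\Omega_M$ and apply a theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBW}.

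Several ideas are borrowed from the theory of resonances. Upper bounds by determinants are standard there \cite{Zw}. Real eigenvalues are produced from eigenvalue branches of a selfadjoint family, as in \cite{LW,U} and, for resonances, in \cite{LP,Va}. The use of potential theory in a coupling constant is due to Christiansen \cite{Ch}; see also \cite{CH,Cu}.

Section 2 constructs the determinant, and Section 3 studies $Q$ on the negative half-axis. The three theorems are proved in Sections 4, 5 and 6.

\subsection{Notation and Preliminaries}

$\|\cdot\|_p$ is the norm in the Schatten class $\mathbf S^p$, and $|S|$ is the Lebesgue measure of a set $S$. The measure $d\omega$ has total mass one. We extend $c$ by zero, fix $R$ with $G\subset\{|x|<R\}$, and put $\lambda_*=2\|c\|_{L^\infty}$. Constants $C$ may depend on $c$ and $R$. For $\lambda\in\C$ we write
\[
a=\max(0,-\Re\lambda),\qquad b=\Im\lambda,\qquad\rho=2+|\lambda| .
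\]

Let $H=L^2(G\times S^2)$ and $E=L^2(\R^3)$, and define $W\colon H\to E$ by $Wu=\sqrt c\int u\,d\omega$. Let $A_0$ generate the contraction semigroup $u\mapsto u(x-t\omega,\omega)$ in $H$, with $u$ extended by zero. Then $A=A_0+W^*W$. Since $e^{tA_0}=0$ for $t\ge2R$, the resolvent $\cR(\lambda)=(\lambda-A_0)^{-1}$ is entire and $\|\cR(\lambda)\|\le2Re^{2Ra}$. The operator $Q(\lambda)=W\cR(\lambda)W^*$ has the kernel
\begin{equation}\label{Q}
\sqrt{c(x)}\,\frac{e^{-\lambda|x-y|}}{4\pi|x-y|^2}\,\sqrt{c(y)} .
\end{equation}
It is compact, it is selfadjoint for real $\lambda$, and $\|Q(\lambda)\|\le1/2$ for $\Re\lambda\ge\lambda_*$. By the analytic Fredholm theorem, $(I-Q)^{-1}$ is meromorphic with finite rank principal parts. We have
\begin{equation}\label{res}
(\lambda-A)^{-1}=\cR+\cR W^*(I-Q)^{-1}W\cR ,
\end{equation}
and $\cR(\lambda)W^*$ maps $\ker(I-Q(\lambda))$ bijectively onto $\ker(\lambda-A)$.

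We use four classical facts.

\emph{Determinants} \cite{GK,SS}. For $T\in\mathbf S^1$, both $|\det(I-T)|$ and $\|\det(I-T)\,(I-T)^{-1}\|$ are at most $\det(I+|T|)$. Also $\det(I+|T_1+T_2|)\le\det(I+|T_1|)\det(I+|T_2|)$, so that
\begin{equation}\label{det}
\ln\det(I+|T_1+T_2|)\le\rank T_1\cdot\ln(1+\|T_1\|)+\|T_2\|_1 .
\end{equation}

\emph{The Remez inequality} \cite{BG}. Let $U\subset\R^n$ be a convex body, and let $S\subset U$ satisfy $|U\setminus S|\le\beta^n|U|$ with $\beta<1$. Every polynomial $p$ of degree at most $k$ satisfies
\begin{equation}\label{remez}
\sup_U|p|\le\Big(\frac{1+\sqrt\beta}{1-\sqrt\beta}\Big)^k\sup_S|p| .
\end{equation}

\emph{The Bernstein inequality.} A polynomial $p$ of one variable of degree at most $k$ satisfies
\begin{equation}\label{bern}
|p(\zeta)|\le e^{k|\zeta|/l}\sup_{[-l,l]}|p|,\qquad\zeta\in\C .
\end{equation}
This is the usual estimate on the ellipse with foci $\pm l$ and minor semi-axis $|\zeta|$.

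\emph{Taylor polynomials.} Put $\st_m(w)=\sum_{j\le m}w^j/j!$. Then
\begin{equation}\label{tay}
|e^w-\st_m(w)|\le\sum_{j>m}(e|w|/j)^j,\quad\text{which is at most $e^{-m}$ if $m\ge e^2|w|$.}
\end{equation}

\section{Perturbation Determinant}

The operator $Q(\lambda)$ is not of trace class. The usual regularized determinants contain exponentials of traces that are themselves exponentially large, so we regularize differently. For $X\in\mathbf S^2$ and $Y\in\mathbf S^1$ put
\[
\cD(X,Y)=\det\big((I-X-Y)e^X\big)={\det}_2(I-X-Y)\,e^{-\tr Y}.
\]
Here ${\det}_2(I-T)=\prod(1-t_j)e^{t_j}$, the product being taken over the eigenvalues of $T$.

\begin{lemma}\label{abs}
$\mathrm{(i)}$ $\ln|\cD(X,Y_1+Y_2)|\le C(\|X\|_2^2+\|Y_2\|_1)+\rank Y_1\cdot\ln(1+2\|Y_1\|)$.

$\mathrm{(ii)}$ If $\|X+Y\|\le4$ and $\|(I-X-Y)^{-1}\|\le4$, then $\big|\ln|\cD(X,Y)|\big|\le C(\|X\|_2^2+\|Y\|_1)$.
\end{lemma}

\begin{proof}
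Split the singular value decomposition of $X$ as $X'+X''$ with $\|X'\|\le1/2$ and $\|X''\|_1\le2\|X\|_2^2$. Then
\[
\cD(X,Y)={\det}_2(I-X')\,e^{\tr X''}\det\big(I-(I-X')^{-1}(X''+Y)\big).
\]
This is clear for $X'\in\mathbf S^1$ and extends by continuity. Since $|{\det}_2(I-X')|\le\exp(\|X\|_2^2/2)$, assertion (i) follows from (\ref{det}).

In (ii) let $T=X+Y$. Its eigenvalues satisfy $|t|\le4$ and $|1-t|\ge1/4$, so $\big|\ln|(1-t)e^t|\big|\le C|t|^2$. Hence $\big|\ln|{\det}_2(I-T)|\big|\le C\|T\|_2^2$. Finally, $\|T\|_2^2=\tr T^*X+\tr T^*Y\le\|T\|_2\|X\|_2+4\|Y\|_1$, which gives $\|T\|_2^2\le\|X\|_2^2+8\|Y\|_1$.
\end{proof}

Put $e_\xi(x)=\sqrt{c(x)}\,e^{\xi\cdot x}$, and let $f\otimes g$ be the operator with kernel $f(x)g(y)$. The identity $\int e^{s\omega\cdot x}d\omega=\sinh(s|x|)/(s|x|)$ and (\ref{Q}) give the reflection formula
\begin{equation}\label{refl}
Q(\lambda)+Q(-\lambda)-2Q(0)=K(\lambda):=\frac1{2\pi}\int_0^\lambda\!\!\int_{S^2}e_{s\omega}\otimes e_{-s\omega}\,d\omega\,s\,ds .
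\end{equation}
The operator $Q'(0)$ is Hilbert--Schmidt. Define $Z(\lambda)=Q(\lambda)-Q(0)-\lambda Q'(0)$.

\begin{lemma}\label{Z}
$Z$ is an entire $\mathbf S^1$-valued function. For each $\lambda$ one can write $Z(\lambda)=Z_1+Z_2$, with $Z_1=0$ if $\Re\lambda\ge0$, so that
\[
\rank Z_1\le C\rho^2(1+a),\qquad\|Z_1\|\le C\rho^2e^{2Ra},\qquad\|Z_2\|_1\le C\rho^2 .
\]
\end{lemma}

\begin{proof}
The kernel of $Z(\lambda)$ is $\sqrt{c(x)}\,z(x-y)\sqrt{c(y)}$, where
\[
z(x)=\frac{\lambda^2}{4\pi}\chi(x)h(\lambda|x|),\qquad h(\zeta)=\frac{e^{-\zeta}-1+\zeta}{\zeta^2},
\]
and $\chi\in C_0^\infty(\R^3)$ equals $1$ for $|x|\le2R$. Fourier inversion writes $Z(\lambda)$ as an integral of rank one operators. Its trace norm is therefore at most $C$ times the $L^1$ norm of the Fourier transform of $z$. The Cauchy--Schwarz inequality inside and outside the ball of radius $\rho$ gives
\[
\|Z(\lambda)\|_1\le C\big(\rho^{1/2}\|\nabla z\|_{L^2}+\rho^{-1/2}\|\Delta z\|_{L^2}\big).
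\]
The power series of $z$ in $\lambda$ converges in the Sobolev space $H^2$, so $Z$ is entire in $\mathbf S^1$. For $\Re\zeta\ge0$ we have $|h|\le C(1+|\zeta|)^{-1}$ and $|h'|+|h''|\le C(1+|\zeta|)^{-2}$. For $\Re\lambda\ge0$ it follows that $\|\nabla z\|_{L^2}\le C\rho^{3/2}$ and $\|\Delta z\|_{L^2}\le C\rho^{5/2}$. Thus $\|Z(\lambda)\|_1\le C\rho^2$ there.

Let $\lambda=-a+ib$ with $a>0$. By (\ref{refl}),
\[
Z(\lambda)=Z(ib)+Z(-ib)-Z(-\lambda)+\big(K(\lambda)-K(ib)\big).
\]
The first three terms have trace norm $O(\rho^2)$. The last one is the integral (\ref{refl}) over $s=ib-\sigma$, $0\le\sigma\le a$. Define $Z_1$ by replacing $e^{s\omega\cdot x}$ in the first factor of its integrand by
\[
\st_l(ib\,\omega\cdot x)\,\st_m(-\sigma\,\omega\cdot x),\qquad l=\lceil e^2R\rho\rceil,\quad m=\lceil e^2Ra\rceil .
\]
By (\ref{tay}) the error for $|x|\le R$ is at most $e^{Ra-l}+2e^{-m}\le3e^{-Ra}$. Since $\|e_{\pm s\omega}\|\le Ce^{Ra}$, the replacement costs $O(\rho^2)$ in trace norm, and $\|Z_1\|\le C\rho^2e^{2Ra}$. The substituted function is a polynomial of degree at most $m$ in $\sigma$ and at most $l+m$ in $\omega\in S^2$. Such polynomials form a space of dimension $(m+1)(l+m+1)^2$, and this number bounds the rank of $Z_1$.
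\end{proof}

For $\tau\ge0$, formula (\ref{Q}) gives
\begin{equation}\label{der}
-Q'(\tau)=\sqrt c\,(-\Delta+\tau^2)^{-1}\sqrt c\ge0,\qquad\text{so}\qquad0\le Q(\tau)\le Q(0).
\end{equation}
Let $F$ be the finite rank part of $Q(0)$ corresponding to the eigenvalues greater than $1/2$. Put $\Gamma=(I-Q(0)+F)^{-1}$, so that $\|\Gamma\|\le2$ and $\|\Gamma^{-1}\|\le1$. Then
\[
(I-Q(\lambda))\Gamma=I-X-Y,\qquad X=\lambda Q'(0)\Gamma,\quad Y=(F+Z(\lambda))\Gamma .
\]
Define the entire function $D(\lambda)=\cD(X,Y)$.

\begin{proposition}\label{D}
$\mathrm{(i)}$ The zeros of $D$ are the eigenvalues of $A$, and their orders are the algebraic multiplicities.

$\mathrm{(ii)}$ $\ln|D(\lambda)|\le C\rho^2(1+a)(a+\ln\rho)$ for all $\lambda$.

$\mathrm{(iii)}$ $\big|\ln|D(\lambda)|\big|\le C\rho^2$ for $\Re\lambda\ge\lambda_*$.

$\mathrm{(iv)}$ For $\tau\ge1$ and $\theta>0$, at most $C_\theta\tau^3$ eigenvalues $\mu$ of $Q(-\tau)$ satisfy $|\mu|>\theta$. Moreover,
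\begin{equation}\label{Dneg}
\ln|D(-\tau)|=\sum_{|\mu|>1/2}\ln|1-\mu|+O(\tau^3).
\end{equation}
\end{proposition}

\begin{proof}
Assertion (i) is the logarithmic residue argument of \cite{GS}. Let $\Sigma(\lambda)$ be the principal part of $(I-Q)^{-1}$ at $\lambda_0$. By (\ref{res}) the Riesz projection of $A$ at $\lambda_0$ is the residue of $\cR W^*\Sigma W\cR$. Since $W\cR^2W^*=-Q'$, its trace is
\begin{equation}\label{mult}
-\Res_{\lambda_0}\tr(\Sigma Q').
\end{equation}
On the other hand, $D=\det\Phi$, where $\Phi=(I-Q)U$ and $U=\Gamma e^X$ is entire and invertible. We have $D'/D=\tr\Phi^{-1}\Phi'$, and $\Phi^{-1}\Phi'$ differs from $-U^{-1}\Sigma Q'U$ by a function analytic at $\lambda_0$. So the residue of $D'/D$ is also (\ref{mult}).

Assertions (ii) and (iii) follow directly from Lemmas \ref{abs} and \ref{Z}.

In (iv) write $Q(-\tau)=Q(0)-\tau Q'(0)+Z_1+Z_2$. The four terms have $O(1)$, $O(\tau^2)$, $O(\tau^3)$ and $O(\tau^2)$ singular values above $\theta/4$, respectively. The first claim follows by the Ky Fan inequality.

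Now split $Q(-\tau)=Q_1+Q_2$ spectrally, with $Q_1$ corresponding to $|\mu|>1/2$. Then $I-Q(-\tau)=(I-Q_1)(I-Q_2)$, so
\[
D(-\tau)=\det(I-Q_1)\,\cD\big(X,(F+Z_1+Z_2-Q_1)\Gamma\big).
\]
The operator $Z_1-Q_1$ has rank $k\le C\tau^3$ and equals $Q_2-Q(0)+\tau Q'(0)-Z_2$. Multiplying this equality by the projection onto the range, we get
\[
\|Z_1-Q_1\|_1\le k\|Q_2-Q(0)\|+k^{1/2}\tau\|Q'(0)\|_2+\|Z_2\|_1\le C\tau^3 .
\]
Since $\|Q_2\|\le1/2$, Lemma \ref{abs}(ii) applies and gives (\ref{Dneg}).
\end{proof}

\section{Bordered Resolvent on the Negative Half-Axis}

Let $\mu_1(\tau)\ge\mu_2(\tau)\ge\dots$ be the positive eigenvalues of $Q(-\tau)$, completed by zeros if necessary. They are continuous in $\tau\in\R$. Put
\[
\nu(\tau,\theta)=\#\{j:\mu_j(\tau)>\theta\}.
\]

Let $\cW_\tau$ be the space of entire functions $\phi(z)=\int_{|\xi|<\tau}e^{\xi\cdot z}g(\xi)\,d\xi$ with $g\in L^2$. Put
\[
\|\phi\|_*^2=\int|g|^2d\xi=(2\pi)^{-3}\int_{\R^3}|\phi(iy)|^2dy,\qquad\|\phi\|_c^2=\int_{\R^3}|\phi(x)|^2c(x)\,dx .
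\]
Let $n(\tau,\alpha)$ be the largest dimension of a subspace of $\cW_\tau$ whose nonzero elements satisfy $\|\phi\|_c>\alpha\|\phi\|_*$. Define $n_+(\tau,\alpha)$ and $n_-(\tau,\alpha)$ in the same way using only even and only odd functions $\phi$.

For $f\in E$ let $\tilde f(\xi)=\int e_\xi f\,dx$, and let $\cL_\tau f$ be the restriction of $\tilde f$ to the ball $|\xi|<\tau$. The adjoint of $\cL_\tau$ is $g\mapsto\sqrt c\,\phi$. So $n(\tau,\alpha)$ is the number of singular values of $\cL_\tau$ greater than $\alpha$.

If $c$ is even, then $Q$ and $\cL_\tau$ preserve parity, and $n=n_++n_-$. In that case (\ref{refl}) reads, for $\tau>0$,
\begin{equation}\label{form}
Q(-\tau)=2Q(0)-Q(\tau)+K(\tau),\qquad\langle K(\tau)f,f\rangle=\pm\frac1{8\pi^2}\int_{|\xi|<\tau}|\tilde f(\xi)|^2\frac{d\xi}{|\xi|},
\end{equation}
with the plus sign for even $f$ and the minus sign for odd $f$.

\begin{lemma}\label{lap}
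Let $c$ be even.

$\mathrm{(i)}$ There is $\delta>0$ such that $n_+(\tau,e^{\delta\tau})\ge\delta\tau^3$ for large $\tau$.

$\mathrm{(ii)}$ Let $0<\ep<1$ and $\sigma,\sigma'\in\{+,-\}$. For large $\tau$,
\[
n_{\sigma'}(\tau,\tau)\ge n_\sigma((1-\ep)\tau,1)-\ep\tau^3 .
\]
\end{lemma}

\begin{proof}
(i) Choose $\eta>0$ so that $S=\{x:c(x)\ge\eta,\ |x_1|\ge\eta\}$ has positive measure. Let $k=\lfloor\ep\tau\rfloor$ with $\ep<1/4$. To an even polynomial $p$ of degree at most $k$ assign the even function
\[
\phi(z)=p(z)\cosh\frac{\tau z_1}2\,\prod_{j=1}^3\Big(\frac{\sinh z_j}{z_j}\Big)^{k+1}.
\]
Let $[p]$ be the sum of the moduli of the coefficients of $p$. The functions $\sinh z_j$, $\sinh z_j/z_j$ and $\cosh(\tau z_1/2)$ are Laplace transforms of measures of total variation one. The product $\prod_j\sinh z_j/z_j$ is the transform of $1/8$ times the indicator of $[-1,1]^3$. Treating each monomial separately, we find for large $\tau$ that $\phi\in\cW_\tau$ and $\|\phi\|_*\le[p]$.

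On at least half of $S$ we have $|p|^2\le2\|p\|^2_{L^2(S)}/|S|$. Apply (\ref{remez}) on a cube containing $S$, then (\ref{bern}) in each variable, then the Cauchy estimates. This gives $[p]\le C^{k+1}\|p\|_{L^2(S)}$. Hence
\[
\|\phi\|_c\ge\tfrac12\eta^{1/2}e^{\eta\tau/2}C^{-k-1}\|\phi\|_* .
\]
For small $\ep$ the factor on the right grows exponentially. The polynomials $p$ form a space of dimension at least $k^3/48$, which proves (i).

(ii) Put $l=\lceil e^2R\tau\rceil$ and $m=\lceil\beta\tau\rceil$. Take $\beta>0$ so small that $(m+1)(l+1)^2\le\ep\tau^3$ for large $\tau$. Then choose $\eta\in(0,R)$ with $e\eta/\beta\le\min(1/2,e^{-2R/\beta})$. For $|\xi|\le\tau$, $|x|\le R$ and $|x_1|\le\eta$, estimate (\ref{tay}) gives
\[
|e^{\xi\cdot x}-\st_m(\xi_1x_1)\,\st_l(\xi_2x_2+\xi_3x_3)|\le e^{R\tau}e^{-2R\tau}+e^{\eta\tau}e^{-l}\le2e^{-R\tau}.
\]
Take a subspace of $\cW_{(1-\ep)\tau}$ that realizes $n_\sigma((1-\ep)\tau,1)$. Require in addition that the polynomial $\int\st_m(\xi_1x_1)\st_l(\xi_2x_2+\xi_3x_3)g(\xi)\,d\xi$ vanish identically. This imposes at most $\ep\tau^3$ linear conditions. The remaining functions satisfy $|\phi(x)|\le C\tau^{3/2}e^{-R\tau}\|\phi\|_*$ for $|x|\le R$, $|x_1|\le\eta$. For large $\tau$ they therefore satisfy
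\[
\int_{|x_1|>\eta}|\phi|^2c\,dx\ge\tfrac14\|\phi\|_*^2 .
\]
Multiply them by $\cosh(\ep\tau z_1)$ if $\sigma'=\sigma$, and by $\sinh(\ep\tau z_1)$ otherwise. The product $\psi$ lies in $\cW_\tau$, has parity $\sigma'$, and satisfies $\|\psi\|_*\le\|\phi\|_*$. For large $\tau$ and $\phi\ne0$ we get $\|\psi\|_c\ge\frac12\sinh(\ep\eta\tau)\|\phi\|_*>\tau\|\psi\|_*$.
\end{proof}

\begin{lemma}\label{even}
Let $c$ be even. There is $\tau_0$ such that the following hold for $\tau\ge\tau_0$.

$\mathrm{(i)}$ $Q(-\tau)\le1/4$ on odd functions.

$\mathrm{(ii)}$ $n_+(\tau,\tau)\le\nu(\tau,2)\le\nu(\tau,1/2)\le n_+(\tau,1)+C$.

$\mathrm{(iii)}$ If $f$ is even, $\|f\|=1$ and $\langle Q(-\tau)f,f\rangle\ge1/2$, then $\frac d{d\tau}\langle Q(-\tau)f,f\rangle\ge e^{-4R\tau}$.

$\mathrm{(iv)}$ If $\mu_j(\tau)\ge1/2$ and $\tau'>\tau$, then $\mu_j(\tau')\ge\mu_j(\tau)+(\tau'-\tau)e^{-4R\tau'}$.
\end{lemma}

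\begin{proof}
(i) Otherwise (\ref{der}) and (\ref{form}) give odd unit vectors $f_k$ and numbers $\tau_k\to\infty$ with
\[
\frac14+\frac1{8\pi^2}\int_{|\xi|<\tau_k}|\tilde f_k|^2\frac{d\xi}{|\xi|}\le2\langle Q(0)f_k,f_k\rangle .
\]
Let $f$ be a weak limit point. Compactness of $Q(0)$ gives $\sqrt cf\ne0$, and the Fatou lemma gives $\int_{\R^3}|\tilde f|^2|\xi|^{-1}d\xi<\infty$. For a.e. $\omega$, the function $s\mapsto\tilde f(s\omega)$ is then of exponential type and square integrable on $\R$, hence bounded on $\R$. It is also bounded on $i\R$. By the Phragm\'en--Lindel\"of principle it is constant, and so it is zero. Thus $\tilde f=0$, which contradicts $\sqrt cf\ne0$.

(ii) By (i) only even functions matter. On them, (\ref{der}) and (\ref{form}) give
\begin{equation}\label{two}
\frac1{8\pi^2\tau}\cL_\tau^*\cL_\tau\le Q(-\tau)\le2Q(0)+K(1)+\frac1{8\pi^2}\cL_\tau^*\cL_\tau .
\end{equation}
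The operator $2Q(0)+K(1)$ is compact and independent of $\tau$, so (ii) follows from the minimax principle.

(iii) Let $\|\cdot\|_{-1}$ be the norm of $H^{-1}(\R^3)$. On even functions $K'(\tau)\ge0$. By (\ref{der}) and (\ref{form}), the derivative in question is at least $\tau^{-2}\|\sqrt cf\|_{-1}^2$ for $\tau\ge1$.

For unit vectors we have $2\langle Q(0)f,f\rangle\le1/4+C\|\sqrt cf\|^2_{-1}$. Indeed, otherwise a weak limit would give a vector with $\sqrt cf=0$ and $Q(0)f\ne0$. Pairing $\sqrt cf$ with $e^{\xi\cdot x}$ times a cutoff supported in $|x|<5R/4$ gives $\langle K(\tau)f,f\rangle\le Ce^{3R\tau}\|\sqrt cf\|_{-1}^2$. The hypothesis on $f$ thus implies $1/4\le Ce^{3R\tau}\|\sqrt cf\|_{-1}^2$, and (iii) follows for large $\tau$.

(iv) By (i), the first $j$ eigenvectors of $Q(-\tau)$ are even. Let $f$ be a unit vector in their span. By (iii), the function $s\mapsto\langle Q(-s)f,f\rangle$ stays at least $1/2$ on $[\tau,\tau']$, and its derivative there is at least $e^{-4R\tau'}$. Apply the minimax principle.
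\end{proof}

\begin{corollary}\label{big}
For every $c$ there is $\delta>0$ such that $\nu(\tau,e^{\delta\tau})\ge\delta\tau^3$ for large $\tau$.
\end{corollary}

\begin{proof}
For even $c$, combine Lemma \ref{lap}(i) with (\ref{two}). In general, choose $\eta>0$ so that $S=\{c\ge\eta\}$ has positive measure. Since $\int|S\cap(y-S)|\,dy=|S|^2$, some set $S_1=S\cap(y-S)$ has positive measure. The function $c_1=\eta\mathbf 1_{S_1}$ is even about $y/2$, and $\sqrt{c_1}=q\sqrt c$ with $0\le q\le1$. The operator (\ref{Q}) for $c_1$ is $qQ(\lambda)q$. By the minimax principle, its positive eigenvalues at $\lambda=-\tau$ do not exceed the corresponding $\mu_j(\tau)$.
\end{proof}

\section{Growth of the Spectrum}

\begin{theorem}\label{T1}
$\mathrm{(i)}$ For large $r$ and $\ln r\le s\le r$, at most $Csr^3$ eigenvalues of $A$ satisfy $|\lambda|\le r$ and $\Re\lambda\ge-s$. In particular, $N(r)=O(r^4)$.

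$\mathrm{(ii)}$ For every $c$,
\[
\liminf_{r\to\infty}r^{-3}N_\R(r)>0,\qquad\limsup_{r\to\infty}r^{-3}\big(N(r)-N_\R(r)\big)>0 .
\]

$\mathrm{(iii)}$ If $c$ is even, there is $\theta>0$ such that for all large $r$ at least $\theta r^4$ eigenvalues satisfy
\[
|\lambda|\le r,\qquad\Re\lambda\le-\theta r,\qquad|\Im\lambda|\ge\theta r .
\]

$\mathrm{(iv)}$ For every $c$, the conclusion of $\mathrm{(iii)}$ holds for the coefficient $\varkappa c$ for all $\varkappa>0$ outside a set of zero logarithmic capacity.
\end{theorem}

\begin{proof}
(i) All eigenvalues have $\Re\lambda<\lambda_*$. Those in question are covered by $O(r/s)$ discs of radius $3s$ centred at points $\lambda_*+ib$ with $|b|\le r$. Apply the Jensen formula in the doubled discs. By Proposition \ref{D}(ii),(iii), each disc contains at most $Cr^2s^2$ zeros of $D$.

(ii) We have $\mu_j(-\lambda_*)\le1/2$. So each $\mu_j$ with $j\le\nu(r,1)$ takes the value $1$ in $(-\lambda_*,r)$. The number of indices with $\mu_j(\tau)=1$ is $\dim\ker(\tau+A)$. Hence $N_\R(r)\ge\nu(r,1)\ge\delta r^3$ for large $r$, by Corollary \ref{big}.

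The function $D$ has order at most $4$. The Hadamard theorem gives
\[
(D'/D)^{(4)}(x)=24\sum(x-\lambda_j)^{-5},
\]
where the eigenvalues are repeated according to multiplicity. Let $x\to+\infty$. Proposition \ref{D}(iii), used in the disc of radius $x/2$ about $x$, shows that the left side is $O(x^{-3})$. The real eigenvalues contribute positive terms with sum at least $N_\R(x)(2x)^{-5}\ge C^{-1}x^{-2}$. Also $|x-\lambda_j|\ge(x+|\lambda_j|)/5$ for $x\ge2\lambda_*$. If $N(r)-N_\R(r)$ were $o(r^3)$, the non-real eigenvalues would contribute $o(x^{-2})$, a contradiction.

The proof of (iii) and (iv) takes three steps. Put
\[
\Lambda(\tau)=\sum_{1/2<\mu_j(\tau)<2}\ln\frac1{|1-\mu_j(\tau)|}\in[0,\infty],
\]
and consider the condition
\begin{equation}\label{cond}
\inf_{r\le\tau\le2r}\Lambda(\tau)=o(r^4),\qquad r\to\infty .
\end{equation}

\emph{Step 1: condition (\ref{cond}) implies the conclusion of (iii), for any $c$.} The terms of (\ref{Dneg}) with $\mu\notin(1/2,2)$ are nonnegative. By Corollary \ref{big},
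\[
\ln|D(-\tau)|\ge\delta\tau^3\ln(e^{\delta\tau}-1)-\Lambda(\tau)-C\tau^3 .
\]
So the subharmonic functions $v_r(\lambda)=r^{-4}\ln|D(r\lambda)|$ satisfy
\begin{equation}\label{pos}
\liminf_{r\to\infty}\ \sup_{[-2,-1]}v_r\ge\delta^2 .
\end{equation}
By Proposition \ref{D}, they are locally uniformly bounded above and tend to zero locally uniformly in $\Re\lambda>0$.

We claim that for some $\theta>0$ and all large $r$, at least $\theta r^4$ zeros of $D$ satisfy $|\lambda|<3r$ and $|\Im\lambda|>\theta r$. Suppose not, and choose $r_k\to\infty$ violating this with $\theta=1/k$. By \cite[Theorem 4.1.9]{Ho}, along a subsequence $v_{r_k}$ converges in $L^1_{loc}$ to a subharmonic function $v$, and $\limsup_k\sup_Sv_{r_k}\le\sup_Sv$ for every compact $S$. The measure $\Delta v_{r_k}$ is $2\pi r_k^{-4}$ times the counting measure of the rescaled zeros. Hence $v$ is harmonic in each half-disc $\{|\lambda|<3,\ \pm\Im\lambda>0\}$. It vanishes for $\Re\lambda>0$, so it vanishes in both half-discs. A subharmonic function that vanishes a.e. in a disc vanishes everywhere in it. This contradicts (\ref{pos}) and proves the claim.

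By (i), if $\theta'$ is small, at most $\theta r^4/2$ of these zeros have $\Re\lambda\ge-\theta'r$. It remains to replace $r$ by $r/3$ and decrease $\theta$.

\emph{Step 2: condition (\ref{cond}) holds for even $c$.} Let
\[
I_j=\{\tau\in[r,2r]:1/2<\mu_j(\tau)<2\}.
\]
Fix a small $\ep>0$. Lemmas \ref{lap}(ii) and \ref{even}(ii) give, for large $\tau$,
\[
\nu(\tau,2)\ge\nu((1-\ep)\tau,1/2)-\ep\tau^3-C .
\]
Integrate this and use $\nu(\tau,1/2)\le C\tau^3$. For large $r$ we obtain
\[
\sum_j|I_j|\le\int_r^{2r}\big(\nu(\tau,1/2)-\nu(\tau,2)\big)\,d\tau\le C\ep r^4,
\]
with $C$ independent of $\ep$. Thus $\sum_j|I_j|=o(r^4)$.

By Lemma \ref{even}(iv), at most $\nu(2r,1/2)=O(r^3)$ of the sets $I_j$ are nonempty. By the same lemma, the subset of $I_j$ where $|1-\mu_j|<e^{-s}$ has measure at most $2e^{8Rr-s}$. Therefore
\[
\int_{I_j}\ln\frac1{|1-\mu_j|}\,d\tau\le\int_0^\infty\min\big(|I_j|,2e^{8Rr-s}\big)\,ds\le8Rr|I_j|+2 .
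\]
Summing over the nonempty $I_j$ gives $\int_r^{2r}\Lambda\,d\tau=o(r^5)$, which implies (\ref{cond}).

\emph{Step 3: condition (\ref{cond}) holds for $\varkappa c$ when $\varkappa$ avoids a set of zero capacity.} Replacing $c$ by $\varkappa c$ multiplies each $\mu_j$ by $\varkappa$. Write $\Lambda_\varkappa$ for the resulting sum. Fix an integer $L\ge1$. Let $\pi_L$ be the measure that puts mass $2^{-4k}$ at the point $1/\mu_j(2^k)$ for each $k\ge1$ and each $j$ with $\mu_j(2^k)>1/(2L)$. It is supported in $[0,2L]$, and by Proposition \ref{D}(iv) its mass is at most $C_L\sum2^{-k}<\infty$.

If $0<\varkappa\le L$ and $\varkappa\mu>1/2$, then $\mu>1/(2L)$ and $|1-\varkappa\mu|\ge|\varkappa-1/\mu|/(2L)$. Hence
\[
\sum_{k\ge1}2^{-4k}\Lambda_\varkappa(2^k)\le\int\ln\frac{2L}{|\varkappa-s|}\,d\pi_L(s),\qquad0<\varkappa\le L .
\]
The logarithmic potential of a finite compactly supported measure is finite outside a Borel set of zero capacity \cite[Chapter 3]{Ra}. Where it is finite, $\Lambda_\varkappa(2^k)=o(2^{4k})$. This gives (\ref{cond}), since every interval $[r,2r]$ contains a power of $2$. The union of the exceptional sets over $L$ still has zero capacity.
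\end{proof}

\section{Real Eigenvalues in Symmetric Case}

Let $S\subset\C^3$ be a non-pluripolar compact set. Its extremal function is the upper semicontinuous regularization of the supremum of all plurisubharmonic $v\le\ln(1+|z|)+O(1)$ with $v\le0$ on $S$. The \emph{equilibrium measure} of $S$ is the Monge--Amp\`ere measure of this function, normalized to mass one. It is supported in $S$ and has no atoms \cite{BT}.

A finite measure $\sigma$ on $S$ is \emph{Bernstein--Markov} if for every $\ep>0$ all polynomials satisfy $\sup_S|p|\le C_\ep e^{\ep\deg p}\|p\|_{L^2(\sigma)}$. We need the following result \cite[Theorem B]{BBW}.

{\it Let $\sigma$ be a Bernstein--Markov measure on $S$. Let $p_1,\dots,p_{d_k}$, $d_k=\binom{k+3}3$, be an orthonormal basis in $L^2(\sigma)$ of the polynomials of degree at most $k$. Then the measures $d_k^{-1}\sum_j|p_j|^2\sigma$ converge weakly to the equilibrium measure of $S$ as $k\to\infty$.}

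In Lemma \ref{pol} and Proposition \ref{count}, $c$ is positive a.e. on a regular set $\Omega$ and zero outside it. For a polynomial $p$ put
\[
\|p\|_M^2=(2\pi)^{-3}\int_{|y|\le M}|p(iy)|^2dy,\qquad\|p\|_{\infty}=\sup_{|y|\le M}|p(iy)| .
\]
Let $m_M(k,\alpha)$ be the largest dimension of a space of polynomials of degree at most $k$ whose nonzero elements satisfy $\|p\|_c>\alpha\|p\|_M$.

\begin{lemma}\label{pol}
Fix $M,\alpha>0$ and let $k\to\infty$. Then $\|p\|_\infty\le e^{o(k)}\|p\|_M$ uniformly for $\deg p\le k$, and $k^{-3}m_M(k,\alpha)\to\fm_M(\overline\Omega)/6$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a union of convex sets of volume at least $V$, and let $0<\beta<1$. Choose $\eta>0$ with $|\{x\in\Omega:c<\eta\}|\le\beta^3V/2$. By the Chebyshev inequality, $|p|^2\le2\|p\|_c^2/(\eta\beta^3V)$ on $\Omega$ outside a set of measure at most $\beta^3V$. Apply (\ref{remez}) in each of the convex sets. Since $\beta$ is arbitrary, $c\,dx$ is Bernstein--Markov on $\overline\Omega$. The same argument applies to the imaginary ball and gives the first claim.

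For $s>0$, the measure on $\Omega_M$ with $L^2$ norm $(s\|p\|_c^2+\|p\|_M^2)^{1/2}$ is therefore Bernstein--Markov. Let $t_j$ be the eigenvalues of the form $\|\cdot\|_c^2$ relative to $\|\cdot\|_M^2$ on polynomials of degree at most $k$. The indicator of $\overline\Omega$ is continuous on $\Omega_M\setminus\{0\}$, and $\fm_M$ has no atoms. So the quoted theorem gives
\[
\frac1{d_k}\sum_j\frac{st_j}{1+st_j}\longrightarrow\fm_M(\overline\Omega).
\]
Now $m_M(k,\alpha)=\#\{j:t_j>\alpha^2\}$, and for $t\ge0$
\[
\frac{st}{1+st}-s\alpha^2\le\mathbf 1_{\{t>\alpha^2\}}\le\Big(1+\frac1{s\alpha^2}\Big)\frac{st}{1+st}.
\]
After passing to the limit in $k$, let $s\to0$ in the lower bound and $s\to\infty$ in the upper bound.
\end{proof}

The next statement rests on Bernstein's idea that polynomials on a large ball imitate functions of exponential type.

\begin{proposition}\label{count}
The limits $\lim_{\tau\to\infty}\tau^{-3}n(\tau,1)$ and $\lim_{M\to\infty}M^3\fm_M(\overline\Omega)/6$ exist, are finite, and are equal.
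\end{proposition}

\begin{proof}
We show that for every $\ep>0$, every $M\ge M_0(\ep)$ and all large $\tau$,
\begin{equation}\label{sand}
n(\tau,1)\le m_M(\lceil(1+\ep)M\tau\rceil,1/2),\qquad m_M(\lfloor M\tau\rfloor,2)\le n((1+3\ep)\tau,1).
\end{equation}
Write $\gamma_M=M^3\fm_M(\overline\Omega)/6$. By Lemma \ref{pol}, (\ref{sand}) places all limit points of $\tau^{-3}n(\tau,1)$ between $(1+3\ep)^{-3}\gamma_M$ and $(1+\ep)^3\gamma_M$ for every $M\ge M_0(\ep)$. This implies the proposition.

\emph{First inequality.} Choose $\beta>0$, and then $M_0$, so that $\sinh\beta<(1+\ep)(\beta-R/M)$ for $M\ge M_0$. For $0<|\xi|<\tau$ write
\[
e^{\xi\cdot z}=e^{iM|\xi|w},\qquad w=\frac{\xi\cdot z}{iM|\xi|},
\]
and expand in the Chebyshev polynomials $T_j(w)$. The Cauchy estimate on the ellipse with semi-axes $\cosh\beta$ and $\sinh\beta$ bounds the $j$th coefficient by $2\exp(M\tau\sinh\beta-j\beta)$. For $z\in\Omega_M$, either $w\in[-1,1]$ or $|w|\le R/M$. In both cases $|T_j(w)|\le e^{jR/M}$, by (\ref{bern}). Truncation at degree $\lceil(1+\ep)M\tau\rceil$ therefore causes an error that is exponentially small in $\tau$, uniformly in $\xi$ and $z\in\Omega_M$.

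Integrating against $g$ gives a linear map $\phi\mapsto p$ with $\sup_{\Omega_M}|\phi-p|=o(1)\|\phi\|_*$. If $\|\phi\|_c>\|\phi\|_*$, then $\|p\|_c\ge(1-o(1))\|\phi\|_*$ and $\|p\|_M\le(1+o(1))\|\phi\|_*$. Thus $p\ne0$ and $\|p\|_c>\|p\|_M/2$, as required.

\emph{Second inequality.} Put $L=(R+1)(1+3\ep)/\ep$ and $\eta=\ep/L$. If $M$ is large enough and $\deg p\le M\tau$, then
\begin{equation}\label{grow}
|p(x+iy)|\le\|p\|_\infty\exp\big((1+\ep)\tau|x|+\tfrac12\eta\tau|y|^2\big),\qquad|x|\le L,\ y\in\R^3 .
\end{equation}
For $|y|\le\ep M/(1+\ep)$ and $x\neq0$, this is (\ref{bern}) for the polynomial $\zeta\mapsto p(iy+i\zeta x/|x|)$, with $l=M/(1+\ep)$ and $\zeta=-i|x|$. For larger $|y|$, apply (\ref{bern}) in each variable on the cube inscribed in the imaginary ball. This gives $|p(z)|\le\|p\|_\infty e^{3\tau|z|}$, and $3|z|\le\eta|y|^2/2$ once $M$ is large.

Let $\psi(z)=p(z)e^{\eta\tau z\cdot z}$, where $z\cdot z=\sum z_j^2$. Then $\psi(z)=\int_{\R^3}e^{\xi\cdot z}g(\xi)\,d\xi$, where for any $x\in\R^3$
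\[
g(\xi)=(2\pi)^{-3}\int_{\R^3}\psi(x+iy)e^{-\xi\cdot(x+iy)}dy .
\]
Take $x=L\xi/|\xi|$ and use (\ref{grow}). For $|\xi|\ge(1+3\ep)\tau$ we obtain
\[
|g(\xi)|\le C_\ep\|p\|_\infty e^{-L(|\xi|-(1+2\ep)\tau)}\le C_\ep\|p\|_\infty e^{-(R+1)|\xi|}.
\]
Let $\phi\in\cW_{(1+3\ep)\tau}$ be obtained by restricting $g$ to $|\xi|<(1+3\ep)\tau$. For real $x$ with $|x|\le R$ we have $|\phi-\psi|\le C_\ep e^{-\tau/2}\|p\|_\infty$ and $|\psi|\ge|p|$. Also, by (\ref{grow}) with $x=0$,
\[
\|\phi\|_*^2\le(2\pi)^{-3}\int|\psi(iy)|^2dy\le\|p\|_M^2+\|p\|_\infty^2\int_{|y|>M}e^{-\eta\tau|y|^2}dy .
\]
Since $\|p\|_\infty\le e^{o(\tau)}\|p\|_M$, it follows that
\[
\|\phi\|_c\ge\|p\|_c-o(1)\|p\|_M,\qquad\|\phi\|_*\le(1+o(1))\|p\|_M .
\]
So $\|p\|_c>2\|p\|_M$ implies $\|\phi\|_c>\|\phi\|_*$. The map $p\mapsto\phi$ is linear, and (\ref{sand}) is proved.
\end{proof}

\begin{theorem}\label{T2}
If $c$ is even, then $C^{-1}r^3\le N_\R(r)\le Cr^3$ for large $r$. If in addition $c$ is positive a.e. on a regular set $\Omega$ and zero outside it, then (\ref{weyl}) holds with $0<\gamma(\Omega)<\infty$.
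\end{theorem}

\begin{proof}
Let $\lambda_0\le-\tau_0$ be an eigenvalue, and let $\Pi$ be the orthogonal projection onto $\ker(I-Q(\lambda_0))$. By Lemma \ref{even}(i),(iii), the compression $B$ of $Q'(\lambda_0)$ to this kernel is negative definite. Invert $I-Q(\lambda)$ blockwise with respect to $\Pi$ and $I-\Pi$. The principal part of the inverse is $-(\lambda-\lambda_0)^{-1}B^{-1}\Pi$. By (\ref{mult}), the algebraic multiplicity of $\lambda_0$ equals $\rank\Pi$.

By Lemma \ref{even}(iv), each $\mu_j$ takes the value $1$ at most once on $[\tau_0,\infty)$. It does so in $(\tau_0,r]$ exactly when $\mu_j(\tau_0)<1\le\mu_j(r)$. Hence
\[
N_\R(r)=\#\{j:\mu_j(r)\ge1\}+O(1).
\]
The first assertion follows from Proposition \ref{D}(iv) and Corollary \ref{big}. By Lemma \ref{even}(ii) we also have
\[
n_+(r,r)-C\le N_\R(r)\le n_+(r,1)+C .
\]

Now add the inequalities of Lemma \ref{lap}(ii) for the two choices of $\sigma$, and then for the two choices of $\sigma'$. With $\tau=r/(1-\ep)$ this gives
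\[
2n_+(r,r)\ge n((1-\ep)r,1)-2\ep r^3,\qquad2n_+(r,1)\le n(\tau,1)+2\ep\tau^3 .
\]
Apply Proposition \ref{count} and let $\ep\to0$ to obtain (\ref{weyl}). The first assertion shows that $\gamma(\Omega)>0$.
\end{proof}

\begin{remark}\label{rem}
The coefficient $\gamma$ is monotone under inclusion, because $n(\tau,1)$ is monotone in $c$. Formula (\ref{weyl}) gives $\gamma(t\Omega)=t^3\gamma(\Omega)$. However, $\gamma$ is not a multiple of the volume. For the thin shell $\Omega=\{1<|x|<1+h\}$, the Remez constant in the proof of Lemma \ref{lap}(i) is $(C/h)^k$. That proof then yields $\gamma(\Omega)\ge C^{-1}|\ln h|^{-3}$.
\end{remark}

\section{Completeness in Spherical Case}

In this section $c$ depends on $|x|$ only. For a spherical harmonic $\cY$, let $E_\cY\subset E$ consist of the functions $f(|x|)\cY(x/|x|)$. These subspaces span $E$, and by the Funk--Hecke formula they reduce $Q(\lambda)$. Let $Q_\cY$ be the restriction of $Q$ to $E_\cY$. Constants may now depend on $\cY$ and on the vectors involved.

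\begin{lemma}\label{sect}
$Q_\cY(\lambda)^4\in\mathbf S^1$ and $\ln\det(I+|Q_\cY(\lambda)^4|)\le C(a+\ln\rho)^2$. For $\Re\lambda\ge0$ we have $\|Q_\cY(\lambda)^4\|_1\le C$.
\end{lemma}

\begin{proof}
For $\Re\lambda\ge0$ the kernel of $Q(\lambda)^*Q(\lambda)$ has bounded support and is at most $C/|x-y|$ in modulus. So $\|Q(\lambda)\|_4\le C$. For $a>0$, formula (\ref{refl}) gives
\[
Q(\lambda)=Q(ib)+Q(-ib)-Q(-\lambda)+\big(K(\lambda)-K(ib)\big).
\]
Treat the last term as in Lemma \ref{Z}, but now replace $e^{s\omega\cdot x}$ by $e^{ib\,\omega\cdot x}\st_m(-\sigma\,\omega\cdot x)$ with $m=\lceil e^2Ra+2\ln\rho\rceil$. The error in trace norm is at most $C\rho^2e^{Ra-m}\le C$.

For $f\in E_\cY$, the integral $\int e_{-s\omega}f\,dx$ is a multiple of $\cY(\omega)$. So the modified operator maps $E_\cY$ into the span of the functions
\[
\sqrt{c(x)}\int_{S^2}(\omega\cdot x)^je^{ib\,\omega\cdot x}\cY(\omega)\,d\omega\in E_\cY,\qquad0\le j\le m .
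\]
Thus $Q_\cY(\lambda)$ is the sum of an operator bounded in $\mathbf S^4$ and an operator of rank at most $m+1$. The second has norm at most $\|Q(\lambda)\|+C\le Ce^{2Ra}$. Consequently $Q_\cY^4$ is the sum of an operator bounded in $\mathbf S^1$ and one of rank at most $4(m+1)$ and norm at most $Ce^{8Ra}$. Apply (\ref{det}).
\end{proof}

\begin{theorem}\label{T3}
Let $c$ depend on $|x|$ only, and let $t\ge9R$. If $P_ju_0=0$ for all $j$, then $e^{tA}u_0=0$. The closed span of the root vectors of $A$ equals $\overline{e^{tA}H}$.
\end{theorem}

\begin{proof}
If all $P_ju_0$ vanish, then $(\lambda-A)^{-1}u_0$ is entire. Fix $f\in E_\cY$. By (\ref{res}),
\[
h(\lambda):=\langle W(\lambda-A)^{-1}u_0,f\rangle=\langle(I-Q(\lambda))^{-1}W\cR(\lambda)u_0,f\rangle .
\]
This entire function is bounded for $\Re\lambda\ge\lambda_*$. We first prove that
\begin{equation}\label{h}
\ln|h(\lambda)|\le C(a+\ln\rho)^2 .
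\end{equation}
Let $d=\det(I-Q_\cY^4)$. We have $(I-Q_\cY)^{-1}=(I+Q_\cY+Q_\cY^2+Q_\cY^3)(I-Q_\cY^4)^{-1}$. By Lemma \ref{sect}, the entire functions $d$ and $dh$ both obey the bound (\ref{h}). On the line $\Re\lambda=\lambda_*$ we have $|d|\ge C^{-1}$, because $\|Q_\cY^4\|\le1/16$ and $\|Q_\cY^4\|_1\le C$ there.

Given $\lambda$ with $\Re\lambda<\lambda_*$, consider the circle of radius $2(a+\lambda_*)$ about $\lambda_*+ib$. By the Jensen formula, the mean of $\ln^+|1/d|$ over it is at most $C(a+\ln\rho)^2$. The same is then true of the mean of $\ln^+|h|$. The Poisson inequality gives (\ref{h}).

Next we improve (\ref{h}) on the negative half-axis. Let $r$ be large. By Lemma \ref{even}(iv) and Proposition \ref{D}(iv), the set of $\tau\in[r-1,r+1]$ where some $|\mu_j(\tau)-1|<e^{-5Rr}$ has measure at most $Cr^3e^{-Rr}$. On the rest of the interval $\|(I-Q(-\tau))^{-1}\|\le e^{5Rr}$, and so $|h(-\tau)|\le Ce^{7Rr}$. By (\ref{h}) and the Cauchy estimates, a Taylor polynomial of degree $O(r^2)$ approximates $h(-\tau)$ within $1$ on the whole interval. Apply (\ref{remez}) to this polynomial. The Remez factor stays bounded, since the excluded set is exponentially small. Hence $|h(-r)|\le Ce^{7Rr}$.

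The function $g(\lambda)=h(\lambda+\lambda_*)e^{7R\lambda}$ is therefore bounded by some $C_1$ on the imaginary axis and on the negative half-axis. In the quadrant $\lambda=-a+ib$, $a,b\ge0$, put $g_\ep=ge^{-i\ep\lambda^2}$, so that $|g_\ep|=|g|e^{-2\ep ab}$. By (\ref{h}), $g_\ep$ is bounded on the ray $a=\theta b$ if $\theta>0$ is small compared with $\ep$. This ray cuts the quadrant into two angles smaller than $\pi/2$, and $g_\ep$ has order at most $2$. By the Phragm\'en--Lindel\"of principle, $g_\ep$ is bounded in both angles. So it is bounded in the quadrant, and hence $|g_\ep|\le C_1$ there. Let $\ep\to0$, and argue in the same way for $b\le0$. We obtain
\[
|h(\lambda)|\le Ce^{7Ra},\qquad\lambda\in\C .
\]

The function $h$ is the Laplace transform of $s\mapsto\langle We^{sA}u_0,f\rangle$. By the Paley--Wiener theorem, this function vanishes for $s\ge7R$. Since the subspaces $E_\cY$ span $E$, we get $We^{sA}u_0=0$ for $s\ge7R$. From that moment the solution evolves under $A_0$, and it vanishes after a further time $2R$.

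Finally, $A^*=JAJ$, where $(Ju)(x,\omega)=u(x,-\omega)$. If $v$ is orthogonal to all root vectors of $A$, then every Riesz projection of $A$ annihilates $Jv$. So $(e^{tA})^*v=Je^{tA}Jv=0$, that is, $v\perp e^{tA}H$. Conversely, $e^{tA}$ maps each root subspace onto itself, so all root vectors lie in $e^{tA}H$.
\end{proof}

The root vectors need not span all of $H$. For a ball, take $u_0=(x\times\omega)_3$. By axial symmetry $We^{tA_0}u_0=0$ for all $t$, so $e^{tA}u_0=0$ for $t\ge2R$. Then $Ju_0$ is orthogonal to every root vector.

\begin{remark}
Three questions are left open. We do not know whether the exceptional set in Theorem \ref{T1}(iv) is always empty; by Step 1 of the proof, it would suffice to verify (\ref{cond}). We do not know whether $N(r)/r^4$ has a limit. We also do not know whether Theorem \ref{T3} holds without spherical symmetry.
\end{remark}

\begin{thebibliography}{99}

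\bibitem{BT} E. Bedford and B. A. Taylor. A new capacity for plurisubharmonic functions, \emph{Acta Math.} \textbf{149} (1982), 1--40.

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om. Fekete points and convergence towards equilibrium measures on complex manifolds, \emph{Acta Math.} \textbf{207} (2011), 1--27.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izvestija} \textbf{7} (1973), 345--356.

\bibitem{Ch} T. Christiansen. Several complex variables and the distribution of resonances in potential scattering, \emph{Comm. Math. Phys.} \textbf{259} (2005), 711--728.

\bibitem{CH} T. Christiansen and P. D. Hislop. The resonance counting function for Schr\"odinger operators with generic potentials, \emph{Math. Res. Lett.} \textbf{12} (2005), 821--826.

\bibitem{TT} Complex eigenvalue spectrum of the monoenergetic neutron transport operator, \emph{Transport Theory Statist. Phys.} \textbf{22} (1993), No. 6 (OSTI record 28466).

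\bibitem{Cu} T. Cunningham. Schr\"odinger operators with generic potentials achieve maximal resonance density, arXiv:2606.09358 (2026).

\bibitem{GK} I. C. Gohberg and M. G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. (Amer. Math. Soc., Providence, 1969).

\bibitem{GS} I. C. Gohberg and E. I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR Sbornik} \textbf{13} (1971), 603--625.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. (Springer-Verlag, Berlin, 1983).

\bibitem{J} K. J\"orgens. An asymptotic expansion in the theory of neutron transport, \emph{Comm. Pure Appl. Math.} \textbf{11} (1958), 219--242.

\bibitem{KNR} Yu. Kuperin, S. Naboko and R. Romanov. Spectral analysis of the transport operator: a functional model approach, \emph{Indiana Univ. Math. J.} \textbf{51} (2002), 1389--1425.

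\bibitem{LP} P. D. Lax and R. S. Phillips. Decaying modes for the wave equation in the exterior of an obstacle, \emph{Comm. Pure Appl. Math.} \textbf{22} (1969), 737--787.

\bibitem{LW} J. Lehner and G. Wing. On the spectrum of an unsymmetric operator arising in the transport theory of neutrons, \emph{Comm. Pure Appl. Math.} \textbf{8} (1955), 217--234; Solution of the linearized Boltzmann transport equation for the slab geometry, \emph{Duke Math. J.} \textbf{23} (1956), 125--142.

\bibitem{Mo} B. Montagnini. Existence of complex eigenvalues for the mono-energetic neutron transport equation, \emph{Transport Theory Statist. Phys.} \textbf{5} (1976).

\bibitem{Ra} T. Ransford. \emph{Potential Theory in the Complex Plane}. (Cambridge Univ. Press, 1995).

\bibitem{Rom} R. Romanov. Estimates of solutions of linear Boltzmann equation at large time and spectral singularities, arXiv:1007.2799 (2010).

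\bibitem{SS} E. Seiler and B. Simon. An inequality among determinants, \emph{Proc. Nat. Acad. Sci. USA} \textbf{72} (1975), 3277--3278.

\bibitem{U} S. Ukai. Real eigenvalues of the monoenergetic transport operator for a homogeneous medium, \emph{J. Nucl. Sci. Technol.} \textbf{3} (1966), 263--266.

\bibitem{VN} R. Van Norton. On the real spectrum of a mono-energetic neutron transport operator, \emph{Comm. Pure Appl. Math.} \textbf{15} (1962), 149--158.

\bibitem{Va} A. Vasy. Scattering poles for negative potentials, \emph{Comm. Partial Differential Equations} \textbf{22} (1997), 185--194.

\bibitem{Zw} M. Zworski. Sharp polynomial bounds on the number of scattering poles, \emph{Duke Math. J.} \textbf{59} (1989), 311--323.

\end{thebibliography}
\end{document}
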